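# Rounding Almost Idempotent Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitaev asked whether a quantum channel with $\|\Phi^2-\Phi\|_\diamond\le\eta$ is always close to an idempotent channel, with an error that depends on $\eta$ alone. We show that it is not, and determine the worst-case error up to absolute constants. In dimension $d\ge5$ it is $\min\{1,(d\eta)^{1/3}\}$. For unital channels it is $\min\{1,\eta^{1/2}+d\eta\}$.

We treat the information that survives the channel as a C\*-algebra in its own right. The obstruction is that this algebra may not fit into the Hilbert space it came from. We also find the optimal error when dimensions may be added. Its exponent changes from $1/3$ to $1/2$ as the dimension passes $2d$, that is, at one extra qubit.

## 1 Introduction

An idempotent channel describes noise that has finished acting: whatever survives one application survives all later ones. Physical noise is usually only close to idempotent, because the surviving information continues to decay slowly. There are two ways to give such a channel $\Phi\colon A\to A$ an exact model.

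- *Splitting*: find an algebra $B$ and channels $D\colon A\to B$ and $E\colon B\to A$ with $ED\approx\Phi$ and $DE\approx\mathrm{id}$.
- *Rounding*: find a channel $\Psi\colon A\to A$ with $\Psi\approx\Phi$ and $\Psi^2=\Psi$.

Kitaev proved that splitting is always possible with error $O(\eta)$, independently of the dimension [7]. He asked whether rounding is possible with error $O(\sqrt\eta)$, or with any dimension-independent error that vanishes with $\eta$.

This paper answers the question negatively and finds the correct bounds. The question is related to the CP\*-construction of Coecke, Heunen and Kissinger [3]. There, classical and quantum systems are normalisable dagger Frobenius algebras in a single category, and realising such an algebra by an idempotent on a matrix algebra is a separate step. For almost idempotent channels, it is this step that can fail. With an averaging map, which can also be written in Frobenius form, we carry out the step whenever there is enough room.

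The worst-case rounding errors in dimension $d$ have the following orders, with constants depending only on $\kappa$.

| Channels | Added dimensions $k$ | Error |
|---|---|---|
| arbitrary | $k=0$ | $\min\{1,(d\eta)^{1/3}\}$ |
| arbitrary | $k\le\kappa d$, where $\kappa<1$ | $\min\{1,(d\eta/(k+1))^{1/3}\}$ |
| arbitrary | $k\ge\kappa d$, where $\kappa>1$ | $\eta^{1/2}$ |
| unital | $k=0$ | $\min\{1,\eta^{1/2}+d\eta\}$ |

Theorems 6.3 and 7.1 give the precise statements. The first three rows also hold for mixed classical and quantum systems, with $d$ the size of the largest quantum block.

Section 2 fixes the setting and introduces the averaging map. Section 3 gives a short counterexample to dimension-free rounding. Section 4 constructs nearby idempotents. Section 5 analyses idempotents that are close to a classical channel, and Section 6 uses this to show that the construction is optimal. Section 7 treats unital channels, and Section 8 lists further questions.

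### 1.1 Related work

The range of a unital completely positive idempotent is a C\*-algebra by the theorem of Choi and Effros [2]. Heunen, Kissinger and Selinger use this to compare the CP\*-construction with the splitting of idempotents [6].

The closest earlier work is Kitaev's [7]. Besides the splitting theorem, it contains an example where rounding costs order $\sqrt\eta$. Our upper bounds start from his theorem, and our lower bounds are independent of it. Li, Lin and Ragone also study rounding, in connection with metastable dynamics [9]. They prove a lower bound for a family whose surviving algebra is $\mathbb M_3$, starting from a comparison of ranks. We claim no priority for rates at a fixed surviving algebra. By Theorem 4.4, no such family can refute dimension-free rounding. Our contribution is that refutation, together with the sharp dependence on dimension, rank and added room. Salzmann, Bergh and Datta treat the related problem of repairing an approximate fixed state [12].

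Several techniques are borrowed. Lemma 4.1 is a case of the continuity of Stinespring dilations [8]. Dilating, averaging and slightly enlarging the space is the method of Gowers and Hatami [5] and De Chiffre, Ozawa and Thom [4] for approximate group representations. The example in Section 3 deletes one dimension from an exact structure, a device familiar from that subject [1].

## 2 Algebras and loops

This section sets up the problem and collects the results we import. All Hilbert spaces are finite-dimensional.

An *algebra* is a C\*-algebra $A=\bigoplus_i\operatorname{End}(H_i)$, equipped with the sum of the matrix traces. We put $d(A)=\max_i\dim H_i$. A *channel* is a completely positive trace-preserving map, and $\Phi^\dagger$ is its unital adjoint. For a vector $v$ we write $[v]=|v\rangle\langle v|$.

The diamond norm is $\|\Phi\|_\diamond=\sup_n\|\Phi\otimes\mathrm{id}_n\|_{1\to1}=\|\Phi^\dagger\|_{\rm cb}$. Channels have norm one, and the norm of a map out of a direct sum is the maximum over the summands. For contractions $V,V'$ we have $\|\operatorname{Ad}V-\operatorname{Ad}V'\|_\diamond\le2\|V-V'\|$.

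**Definition 2.1.** Let $0<\eta\le1$. A channel $\Phi\colon A\to A$ is *$\eta$-idempotent* when $\|\Phi^2-\Phi\|_\diamond\le\eta$. Its *slow rank* $r(\Phi)$ is the number of its eigenvalues with real part above $1/2$, counted with algebraic multiplicity.

For an integer $k\ge0$, regard $A$ as a corner of $A^{+k}=\bigoplus_i\operatorname{End}(H_i\oplus\mathbb C^k)$, and put
$$\operatorname{dist}_k(\Phi)=\inf\{\|\Psi|_A-\Phi\|_\diamond:\Psi\text{ is an idempotent channel on }A^{+k}\}.$$
Let $\omega(d,k,\eta)$ be the supremum of $\operatorname{dist}_k(\Phi)$ over $\eta$-idempotent channels on algebras with $d(A)\le d$.

Kitaev's question is whether $\operatorname{dist}_0(\Phi)$ tends to zero with $\eta$, uniformly over all matrix algebras.

Let $B=\bigoplus_j\operatorname{End}(L_j)$, with $n_j=\dim L_j$ and matrix units $e^j_{ab}$. As a dagger Frobenius algebra, $B$ has cup $\sum e^j_{ab}\otimes e^j_{ba}$, and its normaliser multiplies the $j$th summand by $n_j^{-1/2}$ [3]. The normalised cup can be closed into a loop around any map between representations.

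**Definition 2.2.** Let $\pi,\pi'$ be unital $*$-representations of $B$ on $K,K'$. The *loop* around $T\colon K'\to K$ is
$$\Lambda(T)=\sum_{j,a,b}n_j^{-1}\,\pi(e^j_{ab})\,T\,\pi'(e^j_{ba}).$$

Part (c) of the next lemma is a Pimsner–Popa inequality [11].

**Lemma 2.3.**

(a) $\Lambda(T)=\int\pi(x)T\pi'(x)^\dagger\,dx$, the Haar average over unitaries $x\in B$. In particular, $\Lambda(T)$ is an intertwiner.

(b) If $\pi=\pi'$, then $\Lambda$ preserves traces, and $\Lambda(PTP)=P\Lambda(T)P$ whenever $P$ commutes with $\pi(B)$.

(c) If $\pi=\pi'$ and $T\ge0$, then $T\le(\dim B)\Lambda(T)$.

*Proof.* Part (a) is Schur orthogonality, and it implies (b). For (c), write $1=\sum_{j,a}n_j^{1/2}\cdot n_j^{-1/2}\pi(e^j_{aa})$. Since $\sum_{j,a}n_j=\dim B$, the Cauchy–Schwarz inequality gives
$$T\le(\dim B)\sum_{j,a}n_j^{-1}\pi(e^j_{aa})T\pi(e^j_{aa})\le(\dim B)\Lambda(T).\qquad\square$$

We import two theorems. The first describes exact idempotents and the second approximate ones.

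**Theorem 2.4** ([10], [13, Chapter 6]). Let $\Psi$ be an idempotent channel on $\operatorname{End}(H)$. There are mutually orthogonal subspaces $L_a\otimes F_a\subseteq H$ and states $\gamma_a$ on $F_a$ such that the image of $\Psi$ is $\{\bigoplus_a\rho_a\otimes\gamma_a:\rho_a\in\operatorname{End}(L_a)\}$. $\square$

**Theorem 2.5** (Kitaev [7]). There are absolute constants $\eta_0,C_0>0$ with the following property. If $\Phi$ is an $\eta$-idempotent channel on $\operatorname{End}(H)$ and $\eta\le\eta_0$, then there are an algebra $B$ and channels $D\colon\operatorname{End}(H)\to B$ and $E\colon B\to\operatorname{End}(H)$ with
$$\|ED-\Phi\|_\diamond\le C_0\eta,\qquad\|DE-\mathrm{id}\|_\diamond\le C_0\eta.\qquad\square$$

**Lemma 2.6.** For all $\eta$ below an absolute constant, Theorem 2.5 holds for any algebra $A$ in place of $\operatorname{End}(H)$, with both errors at most $\zeta=5C_0\eta$. Moreover, $\dim B=r(\Phi)$.

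*Proof.* Let $\iota\colon A\to\operatorname{End}(\bigoplus H_i)$ be the inclusion, and let $\beta$ be the channel that deletes off-diagonal blocks. Apply Theorem 2.5 to $\iota\Phi\beta$ to get $D_0,E_0$. Put $D=D_0\iota$ and $E=\beta E_0$, so that $\|ED-\Phi\|_\diamond\le C_0\eta$.

The map $E_0$ is within $2C_0\eta$ of $\iota\Phi\beta E_0$, whose values are fixed by $\iota\beta$. Hence $\|\iota\beta E_0-E_0\|_\diamond\le4C_0\eta$, and $\|DE-\mathrm{id}\|_\diamond\le\zeta$.

Every convex combination of $\Phi$ and $ED$ is $(\eta+3\zeta)$-idempotent. If $\eta+3\zeta<1/4$, none has an eigenvalue with real part $1/2$, so $r(\Phi)=r(ED)$ by continuity. The nonzero eigenvalues of $ED$ are those of $DE$. There are $\dim B$ of them, all within $\zeta$ of $1$. $\square$

## 3 An algebra that does not fit

This section answers Kitaev's question. A $d$-dimensional quantum system can store $d+1$ classical symbols almost perfectly, but it cannot store them perfectly.

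**Definition 3.1.** A *readout with error $\delta$* on $H$ consists of a positive operator-valued measure $(M_j)_{j=1}^n$ and states $(\sigma_j)_{j=1}^n$ with $\operatorname{Tr}(M_j\sigma_j)\ge1-\delta$ for every $j$. Its channel is
$$\Phi(\rho)=\sum_j\operatorname{Tr}(M_j\rho)\,\sigma_j.$$

Thus $\Phi=ED$, where $D\colon\operatorname{End}(H)\to\mathbb C^n$ measures and $E$ prepares. Checking each summand of $\mathbb C^n$ gives $\|DE-\mathrm{id}\|_\diamond\le2\delta$. So $\Phi$ is $2\delta$-idempotent, and its slow rank is $n$ when $\delta<1/4$. Also, $\Phi\otimes\mathrm{id}$ sends positive operators to separable ones.

**Lemma 3.2.** In the notation of Theorem 2.4, let $\Omega$ be a maximally entangled state between a two-dimensional subspace of $L_a$ and an auxiliary qubit. Then $\varrho=\Omega\otimes\gamma_a$ is fixed by $\Psi\otimes\mathrm{id}$. Moreover, $\|\varrho-\varsigma\|_1\ge1$ for every separable positive operator $\varsigma$ on $H\otimes\mathbb C^2$.

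*Proof.* The first claim holds because $\Psi$ fixes its image. The projection $T=\Omega\otimes1_{F_a}$ has expectation at most $1/2$ on product unit vectors. Hence $\operatorname{Tr}((2T-1)\varsigma)\le0$, whereas $\operatorname{Tr}((2T-1)\varrho)=1$ and $\|2T-1\|=1$. $\square$

**Theorem 3.3.** For every $d\ge2$ there is a unital channel $\Phi=\Phi^\dagger$ on $\operatorname{End}(\mathbb C^d)$ with
$$\|\Phi^2-\Phi\|_\diamond\le\frac2{d+1},\qquad\operatorname{dist}_0(\Phi)\ge1-\frac4{d+1}.$$

*Proof.* Let $v_1,\dots,v_{d+1}$ be unit vectors forming a regular simplex centred at the origin of $\mathbb R^d$. Then $\sigma_j=[v_j]$ and $M_j=\frac d{d+1}[v_j]$ form a readout with error $1/(d+1)$. Its channel $\Phi=ED$ is unital and self-adjoint.

Let $\Psi$ be an idempotent channel. If some $L_a$ has dimension at least two, Lemma 3.2 with $\varsigma=(\Phi\otimes\mathrm{id})(\varrho)$ gives $\|\Psi-\Phi\|_\diamond\ge1$.

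Otherwise $\Psi$ has rank at most $d$. So there is $c\in\mathbb C^{d+1}$ with $\|c\|_1=1$ and $\Psi E(c)=0$. Then $\|E(c)\|_1\le1$, while
$$\|\Phi E(c)\|_1\ge\|(DE)^2(c)\|_1\ge1-\frac4{d+1}.\qquad\square$$

In particular, rounding can fail when $\eta$ is exponentially small in the number of qubits.

## 4 The rounding construction

This section turns an approximate splitting into an exact one. We realise $B$ exactly on a larger space, trim that realisation, and then move it back towards the original space.

Fix $A=\bigoplus_i\operatorname{End}(H_i)$, $B=\bigoplus_j\operatorname{End}(L_j)$ and channels $D\colon A\to B$, $E\colon B\to A$ with $\|DE-\mathrm{id}\|_\diamond\le\zeta<1$. Stinespring's theorem gives isometries
$$V_i\colon H_i\to K_i=\bigoplus_jL_j\otimes F_{ij},\qquad D^\dagger(x)_i=V_i^\dagger\pi(x)V_i,$$
where $\pi(x)=\bigoplus_jx_j\otimes1$. Enlarge the $F_{ij}$ so that $\dim K_i\ge\dim H_i+k$.

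Write $H,K,F_j,V$ for the direct sums over $i$, and call an operator *graded* if it preserves the index $i$. Put $\Pi=VV^\dagger$ and $Q=1-\Pi$. Then $\Lambda(Q)=\bigoplus_j1\otimes Q_j$ for graded positive operators $Q_j$ on $F_j$. Finally, let $W_j\colon L_j\to H\otimes R_j$ be a Stinespring isometry for $E$ on the $j$th summand. We suppress identity operators on $R_j$.

**Lemma 4.1.** There are vectors $\xi_j\in F_j\otimes R_j$ with
$$\|VW_j-1_{L_j}\otimes\xi_j\|\le\sqrt{2\zeta},\qquad1-\zeta\le\|\xi_j\|\le1,\qquad\langle\xi_j,Q_j\xi_j\rangle\le2\zeta.$$

*Proof.* Put $W=VW_j$, so that $W^\dagger\pi(x)W=((DE)^\dagger(x))_j$. For unitary $x\in B$ we get $\|W^\dagger\pi(x)Wx_j^\dagger-1\|\le\zeta$, and hence $\|\pi(x)Wx_j^\dagger-W\|^2\le2\zeta$. Averaging gives
$$\|\Lambda(W)-W\|\le\sqrt{2\zeta},\qquad\|W^\dagger\Lambda(W)-1\|\le\zeta.$$
By Schur's lemma, the contraction $\Lambda(W)$ has the form $1\otimes\xi_j$. This proves the first two claims.

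The operator $\Lambda(W)^\dagger\Lambda(Q)\Lambda(W)=\langle\xi_j,Q_j\xi_j\rangle1$ is an average of unitary conjugates of $\Lambda(W)^\dagger Q\Lambda(W)$. The latter has norm at most $2\zeta$, because $QW=0$. $\square$

We next discard the part of $F_j$ on which $Q_j$ is large. A spectral cut-off would cost the square root of the discarded weight. The following lemma avoids this loss.

**Lemma 4.2.** Let $\gamma,T$ be positive operators and $\varepsilon>0$. There is $0\le\gamma^0\le\gamma$, with support projection $P$, such that
$$PTP\le\varepsilon P,\qquad\operatorname{Tr}(\gamma-\gamma^0)\le\operatorname{Tr}(T\gamma)/\varepsilon.$$
If $\gamma$ and $T$ are graded, so is $\gamma^0$.

*Proof.* Let $N$ be the spectral projection of $\gamma^{1/2}(T-\varepsilon)\gamma^{1/2}$ for $(-\infty,0]$, and put $\gamma^0=\gamma^{1/2}N\gamma^{1/2}$. Its range is $\gamma^{1/2}\operatorname{ran}N$, on which the quadratic form of $T-\varepsilon$ is nonpositive. Also $\operatorname{Tr}((T-\varepsilon)(\gamma-\gamma^0))\ge0$. Therefore
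$$\varepsilon\operatorname{Tr}(\gamma-\gamma^0)\le\operatorname{Tr}(T(\gamma-\gamma^0))\le\operatorname{Tr}(T\gamma).\qquad\square$$

**Proposition 4.3.** Let $d=d(A)$, $r=\dim B$ and $4\zeta<\varepsilon<1$. Put $s=0$ if $k\ge d/(1-\varepsilon)$, and otherwise put
$$s=\min\Big\{r\varepsilon,\ \frac{\varepsilon d}{(1-\varepsilon)(k+1)}\Big\}.$$
If $s<1$, there are channels $D'\colon A^{+k}\to B$ and $E'\colon B\to A^{+k}$ with $D'E'=\mathrm{id}$ and
$$\|E'D'|_A-ED\|_\diamond\le3\sqrt\zeta+6\zeta/\varepsilon+6\sqrt s.$$

*Proof.* Let $\gamma_j$ be the partial trace of $[\xi_j]$ over $R_j$, with its off-diagonal blocks in $i$ deleted. Both $Q_j$ and $VE(\rho)V^\dagger$ are graded, so the deletion preserves the estimates that follow from Lemma 4.1. Thus
$$1-2\zeta\le\operatorname{Tr}\gamma_j\le1,\qquad\operatorname{Tr}(Q_j\gamma_j)\le2\zeta,$$
and $\operatorname{Ad}V\circ E$ is within $2\sqrt{2\zeta}$ of $\rho\mapsto\bigoplus_j\rho_j\otimes\gamma_j$.

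Apply Lemma 4.2 to $\gamma_j$ and $Q_j$. The result $\gamma_j^0$ has trace at least $1-4\zeta/\varepsilon>0$, and its normalisation $\gamma_j'$ satisfies $\|\gamma'_j-\gamma_j\|_1\le6\zeta/\varepsilon$. So the channel $G(\rho)=\bigoplus_j\rho_j\otimes\gamma'_j$ obeys
$$\|G-\operatorname{Ad}V\circ E\|_\diamond\le2\sqrt{2\zeta}+6\zeta/\varepsilon.\tag{1}$$

Let $P=\bigoplus_j1\otimes\operatorname{supp}\gamma'_j$, and let $P_i$ be its part in $K_i$. These projections commute with $\pi(B)$, and
$$\Lambda(P_iQP_i)=P_i\Lambda(Q)P_i\le\varepsilon P_i.$$
Lemma 2.3 gives $\|P_iQP_i\|\le r\varepsilon$ and $\operatorname{Tr}(P_iQP_i)\le\varepsilon\operatorname{Tr}P_i$. Since $\operatorname{Tr}(P_i\Pi)\le d$, it follows that
$$\operatorname{Tr}P_i\le\frac d{1-\varepsilon},\qquad\operatorname{Tr}(P_iQP_i)\le\frac{\varepsilon d}{1-\varepsilon}.$$

Fix $i$. Choose an orthonormal eigenbasis $x_1,x_2,\dots$ for $P_iQP_i$ on $\operatorname{ran}P_i$, with eigenvalues $s_1\ge s_2\ge\cdots$. The bounds above give $s_a\le s$ for $a>k$. If $k\ge d/(1-\varepsilon)$, there are no such $a$.

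For $a>k$, the vectors $y_a=\Pi x_a/\sqrt{1-s_a}$ are orthonormal. Define a map $V_iH_i\to K_i$ that sends $y_a$ to $x_a$ and fixes the orthogonal complement of these $y_a$. It is an isometry, because a vector of $V_iH_i$ orthogonal to $y_a$ is orthogonal to $x_a$. The differences $x_a-y_a$ are mutually orthogonal, with squared norms $2-2\sqrt{1-s_a}\le2s$.

Composing with $V_i$ gives an isometry $V_i'$ with $\|V'_i-V_i\|\le\sqrt{2s}$, whose range contains all but at most $k$ of the $x_a$. Extend it to an isometry $H_i\oplus\mathbb C^k\to K_i$ whose range contains them all.

Put $V'=\bigoplus_iV_i'$, and define
$$D'^\dagger(x)=V'^\dagger\pi(x)V',\qquad E'(\rho)=V'^\dagger G(\rho)V'.$$
Since $P\le V'V'^\dagger$, we have $\operatorname{Ad}V'\circ E'=G$. Hence $E'$ is a channel and $D'E'=\mathrm{id}$. Moreover $\|D'|_A-D\|_\diamond\le2\sqrt{2s}$. By (1),
$$\|E'-E\|_\diamond=\|G-\operatorname{Ad}V'\circ E\|_\diamond\le2\sqrt{2\zeta}+6\zeta/\varepsilon+2\sqrt{2s}.$$
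Adding these two estimates proves the claim. $\square$

**Theorem 4.4.** Let $\Phi$ be an $\eta$-idempotent channel on an algebra $A$ with $d(A)\le d$.

(a) With $m=\min\{r(\Phi),\lceil d/(k+1)\rceil\}$, we have $\operatorname{dist}_k(\Phi)\le C(m\eta)^{1/3}$ for an absolute constant $C$.

(b) If $k\ge\kappa d$ with $\kappa>1$, then $\operatorname{dist}_k(\Phi)\le C_\kappa\sqrt\eta$.

*Proof.* Every channel has eigenvalue $1$, so $m\ge1$. Distances between channels are at most $2$, so we may assume that $m\eta$ is small in (a), and that $\eta$ is small in terms of $\kappa$ in (b). Take $B,D,E,\zeta$ from Lemma 2.6. The channel $E'D'$ from Proposition 4.3 is idempotent.

For (a), choose $\varepsilon=(\zeta^2/m)^{1/3}\le1/2$. Then $\zeta/\varepsilon=(m\zeta)^{1/3}$ and $s\le2m\varepsilon=2(m\zeta)^{2/3}$. For (b), choose $\varepsilon=1-1/\kappa$, so that $s=0$. $\square$

## 5 Idempotents near a classical channel

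This section provides the tool for the remaining lower bounds. An idempotent on a larger space may preserve quantum information in the added dimensions. We show that this does not help it to approximate a readout.

**Proposition 5.1.** Let $\Phi$ be the channel of a readout $(M_j,\sigma_j)$ on $H$ with error $\delta<1/600$. Let $H\subseteq H'$, with projection $p$ onto $H$. Suppose an idempotent channel $\Psi$ on $\operatorname{End}(H')$ satisfies $\|\Psi|_{\operatorname{End}(H)}-\Phi\|_\diamond\le\delta$. Then there are states $\sigma'_j$ and positive operators $M'_j$ on $H'$ such that:

(a) $\sum_jM_j'\le1$ and $\operatorname{Tr}(M'_j\sigma'_j)=1$;

(b) $\|\sigma'_j-\sigma_j\|_1\le600\delta$;

(c) $\|\sum_jc_j(pM'_jp-M_j)\|\le600\delta$ whenever all $|c_j|\le1$.

In particular, the $\sigma_j'$ have mutually orthogonal supports, and $M'_l\sigma'_j=0$ for $l\ne j$.

*Proof.* Decompose $\Psi$ as in Theorem 2.4. Define positive operators $T_a$ on $L_a$ by
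$$\operatorname{Tr}(T_a\rho)=\operatorname{Tr}((1-p)(\rho\otimes\gamma_a)).$$
We claim that $T_a$ has at most one eigenvalue below $1/16$, counting multiplicity. Otherwise, form the state $\varrho$ of Lemma 3.2 from two such eigenvectors. By Cauchy–Schwarz,
$$\|\varrho-p\varrho p\|_1\le2\sqrt{\operatorname{Tr}((1-p)\varrho)}\le1/2.$$
Since $\Psi\otimes\mathrm{id}$ fixes $\varrho$, this state is within $1/2+\delta<1$ of the separable operator $(\Phi\otimes\mathrm{id})(p\varrho p)$. This contradicts Lemma 3.2.

Let $v_a$ be a unit eigenvector for the least eigenvalue of $T_a$. The claim gives $\|(1-[v_a])\rho\|_1\le16\|T_a\rho\|_1$. For self-adjoint $\rho$ we therefore have
$$\|\rho-[v_a]\rho[v_a]\|_1\le32\|T_a\rho\|_1.\tag{2}$$

Write $\Psi(\sigma_j)=\bigoplus_a\rho_{ja}\otimes\gamma_a$. This state is within $3\delta$ of $\sigma_j$, and $(1-p)\sigma_j=0$. So for any contractions $x_a$ on $L_a$,
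$$\Big|\sum_a\operatorname{Tr}(T_a\rho_{ja}x_a)\Big|=\Big|\operatorname{Tr}\Big((1-p)\Psi(\sigma_j)\bigoplus_ax_a\otimes1\Big)\Big|\le3\delta.$$
Thus $\sum_a\|T_a\rho_{ja}\|_1\le3\delta$. Put $w_j(a)=\langle v_a,\rho_{ja}v_a\rangle$ and $\varphi_a=[v_a]\otimes\gamma_a$. Then $\sum_aw_j(a)\le1$, and (2) gives
$$\Big\|\sigma_j-\sum_aw_j(a)\varphi_a\Big\|_1\le99\delta.\tag{3}$$

Extend the $M_j$ by zero to $H'$. The sets $I_j=\{a:\operatorname{Tr}(M_j\varphi_a)>1/2\}$ are disjoint. By (3),
$$\sum_aw_j(a)\operatorname{Tr}(M_j\varphi_a)\ge1-100\delta.$$
Hence $w_j$ has mass at most $200\delta$ outside $I_j$, and at least $1-200\delta$ inside it. Let $\sigma_j'$ be the normalisation of $\sum_{a\in I_j}w_j(a)\varphi_a$. Then $\|\sigma_j'-\sigma_j\|_1\le499\delta$, which proves (b).

Let $Z_j$ be the projection onto $\bigoplus_{a\in I_j}L_a\otimes F_a$, and put $M'_j=\Psi^\dagger(Z_j)$. Part (a) holds because the $Z_j$ are orthogonal and $\Psi$ fixes each $\sigma_j'$.

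For (c), put $Z=\sum_jc_jZ_j$. The operator $p\Psi^\dagger(Z)p$ is within $\delta$ of $\sum_j\operatorname{Tr}(Z\sigma_j)M_j$. Also $|\operatorname{Tr}(Z\sigma_j)-c_j|\le499\delta$, since $\operatorname{Tr}(Z\sigma_j')=c_j$. The unital completely positive map $c\mapsto\sum_jc_jM_j$ is contractive, so (c) follows. $\square$

## 6 Sharp bounds

This section shows that Theorem 4.4 is optimal. In the main example, each state has a component of small weight $\theta$, which the measurement confuses with other outcomes at amplitude $\theta$. The resulting error is cubic in $\theta$, and it shrinks further when it is spread over many states. Removing either the component or the confusion costs order $\theta$.

**Proposition 6.1.** Let $q,t\ge1$ be integers with $qt>k$ and $d\ge(q+2)t+2q$. There is an $\eta$-idempotent channel on $\operatorname{End}(\mathbb C^d)$ with
$$\operatorname{dist}_k(\Phi)\ge c_q\min\{1,(d\eta/t)^{1/3}\},$$
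where $c_q>0$ depends only on $q$.

*Proof.* Write $d=N(q+1)+t+2q+h$ with $0\le h\le q$. Then $N\ge t$ and $d\le(4q+2)N$. Put
$$\theta=\frac1{64q}\min\{1,(N\eta/t)^{1/3}\},\qquad\delta=\frac\theta{2000q}.$$
We construct $\Phi$ with $\operatorname{dist}_k(\Phi)\ge\delta$.

Decompose $\mathbb C^d$ orthogonally into a space $F=\mathbb C^{Nq}$, a space $Y=\mathbb C^t$, and the lines spanned by unit vectors
$$e_1,\dots,e_{N+h},\qquad e_{l,\pm}\quad(1\le l\le q).$$
Divide the standard basis of $F$ into $N$ groups of size $q$, with projections $P_1,\dots,P_N$. Let $U\subseteq F$ be spanned by $qt$ vectors of the Fourier basis. Then $\langle f,P_Uf\rangle=t/N$ for every standard basis vector $f$.

Choose isometries $J_0,\dots,J_q$ from $\mathbb C^t$ into $\mathbb C^d$ such that $J_0$ has range $Y$ and the other ranges decompose $U$ orthogonally. Put
$$S=(P_F-\theta^2P_U)^{1/2},\qquad X_{l,\pm}=J_0\pm\theta\sqrt q\,J_l,$$
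and define
$$\begin{aligned}
M_j&=[e_j]+SP_jS,&\sigma_j&=(1-\theta)[e_j]+\tfrac\theta qP_j&&(j\le N),\\
M_j&=[e_j],&\sigma_j&=[e_j]&&(N<j\le N+h),\\
M_{l,\pm}&=[e_{l,\pm}]+\tfrac1{2q}X_{l,\pm}X_{l,\pm}^\dagger,\quad&\sigma_{l,\pm}&=[e_{l,\pm}].
\end{aligned}$$
The operators $M$ sum to the identity, because
$$\frac1{2q}\sum_{l,\pm}X_{l,\pm}X_{l,\pm}^\dagger=P_Y+\theta^2P_U.\tag{4}$$

For a standard basis vector $f$ in the $j$th group, $S\ge P_F-\theta^2P_U$ gives
$$\langle f,SP_jSf\rangle\ge\langle f,Sf\rangle^2\ge1-2\theta^2t/N.$$
So we have a readout with error $2\theta^3t/N\le\min\{\eta/2,\delta\}$. Its channel $\Phi$ is $\eta$-idempotent.

Suppose an idempotent channel in dimension $d+k$ is within $\delta$ of $\Phi$, and apply Proposition 5.1. Note that $600\delta<\theta/(2q)$. For $j\le N$, the state $\sigma_j$ has $q+1$ eigenvalues of size at least $\theta/q$, so $\sigma_j'$ has rank at least $q+1$. The supports of $\sigma'_1,\dots,\sigma'_{N+h}$ therefore span a space $Z$ with $\dim Z\ge d-t-2q$. Every $M'_{l,\pm}$ vanishes on $Z$.

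The space $U\oplus Y\oplus\operatorname{span}\{e_{l,\pm}\}$ has dimension $qt+t+2q$. Since $qt>k$, it contains a unit vector $z\in Z$. Part (c) of Proposition 5.1 gives $\|M_{l,\pm}z\|<\theta/(2q)$ for all $2q$ of these outcomes. Hence
$$\sum_{l,\pm}\|M_{l,\pm}z\|^2<\frac{\theta^2}{2q}.$$
On the other hand, $X_{l,\pm}^\dagger X_{l,\pm}\ge1$. Together with (4), this gives
$$\sum_{l,\pm}\|M_{l,\pm}z\|^2\ge\sum_{l,\pm}|\langle e_{l,\pm},z\rangle|^2+\frac{\|P_Yz\|^2+\theta^2\|P_Uz\|^2}{2q}\ge\frac{\theta^2}{2q}.$$
This is a contradiction. $\square$

The second example is a unital variant of Kitaev's [7]. It shows that no amount of added room improves on the square root.

**Proposition 6.2.** For $d\ge2$ there is a unital $\eta$-idempotent channel on $\operatorname{End}(\mathbb C^d)$ with $\operatorname{dist}_k(\Phi)\ge c\sqrt\eta$ for all $k$, where $c>0$ is absolute.

*Proof.* Put $\theta=\sqrt\eta/2000$ and $\delta=\theta/2000$. Let $(e_j)$ be the standard basis, and obtain $(v_j)$ by rotating $e_1,e_2$ through the angle $\arcsin\theta$. The readout $M_j=[e_j]$, $\sigma_j=[v_j]$ has error $\theta^2\le\min\{\eta/2,\delta\}$, and its channel is unital.

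If an idempotent were within $\delta$ of it, Proposition 5.1 would give $M_1'\sigma_2'=0$. Then
$$\theta=\|M_1\sigma_2\|\le\|(M_1-pM_1'p)\sigma_2\|+\|pM_1'(\sigma_2-\sigma_2')\|\le1200\delta<\theta,$$
which is impossible. $\square$

We write $\asymp$ for equality up to absolute constant factors, and $\asymp_\kappa$ when the factors may depend on $\kappa$.

**Theorem 6.3.** The following hold for all $0<\eta\le1$. In each case the lower bound is witnessed on a full matrix algebra.

(a) For $d\ge5$, we have $\omega(d,0,\eta)\asymp\min\{1,(d\eta)^{1/3}\}$.

(b) Let $0<\kappa<1$. For $d\ge d_0(\kappa)$ and $k\le\kappa d$,
$$\omega(d,k,\eta)\asymp_\kappa\min\Big\{1,\Big(\frac{d\eta}{k+1}\Big)^{1/3}\Big\}.$$

(c) Let $\kappa>1$. For $d\ge2$ and $k\ge\kappa d$, we have $\omega(d,k,\eta)\asymp_\kappa\sqrt\eta$.

(d) For $r\ge3$, the supremum of $\operatorname{dist}_0(\Phi)$ over $\eta$-idempotent channels of slow rank $r$, in all dimensions, is $\asymp\min\{1,(r\eta)^{1/3}\}$.

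*Proof.* The upper bounds follow from Theorem 4.4 and $\operatorname{dist}_k\le2$. The lower bound in (c) is Proposition 6.2.

For (a), use Proposition 6.1 with $q=t=1$. For (d), do the same with $d=2r-1$. The readout then has $r$ outcomes, so its slow rank is $r$.

For (b), choose $q$ with $\kappa(q+2)<q$, and put $t=\lfloor k/q\rfloor+1$. Then $qt>k$ and $t\le k+1$. The condition $d\ge(q+2)t+2q$ holds once $d$ is large in terms of $\kappa$, so Proposition 6.1 applies. $\square$

## 7 Unital channels

This section treats channels that preserve the maximally mixed state. Theorem 3.3 shows that their rounding also fails at $\eta\asymp1/d$. Below that threshold they behave better.

**Theorem 7.1.** For $d\ge2$ and $0<\eta\le1$, the supremum of $\operatorname{dist}_0(\Phi)$ over unital $\eta$-idempotent channels on $\operatorname{End}(\mathbb C^d)$ is $\asymp\min\{1,\sqrt\eta+d\eta\}$.

*Proof.* For the upper bound, we may assume that $d\eta$ is small. Take $B,D,E,\zeta$ from Lemma 2.6 and use the notation of Section 4. For unitary $x\in B$, put
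$$y=1-D^\dagger(x)^\dagger D^\dagger(x)=V^\dagger\pi(x)^\dagger Q\pi(x)V.$$
The Kadison–Schwarz inequality gives $0\le E^\dagger(y)\le1-(1-\zeta)^2\le2\zeta$, so $\|\Phi^\dagger(y)\|\le3\zeta$. Since $\Phi$ is unital,
$$\|Q\pi(x)\Pi\|^2=\|y\|\le\operatorname{Tr}y=\operatorname{Tr}\Phi^\dagger(y)\le3d\zeta.$$
Applying this to $x$ and $x^\dagger$ gives $\|\pi(x)\Pi-\Pi\pi(x)\|\le\sqrt{3d\zeta}$. Hence $\|\Lambda(\Pi)-\Pi\|\le\sqrt{3d\zeta}$.

Let $P$ be the spectral projection of $\Lambda(\Pi)$ for $[1/2,1]$, and put $P^\perp=1-P$. Then $P$ commutes with $\pi(B)$, and
$$\|P-\Pi\|\le2\sqrt{3d\zeta}<1,\qquad P^\perp\le2\Lambda(Q).$$
In the polar decomposition $PV=V'T$, the map $V'$ is therefore a unitary from $H$ onto $\operatorname{ran}P$, and
$$0\le1-T\le1-T^2=V^\dagger P^\perp V\le12d\zeta.$$
Define $D'^\dagger(x)=V'^\dagger\pi(x)V'$. The identity
$$D^\dagger(x)=TD'^\dagger(x)T+V^\dagger P^\perp\pi(x)P^\perp V$$
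gives $\|D'-D\|_\diamond\le36d\zeta$.

With $\xi_j$ from Lemma 4.1, write $P(1\otimes\xi_j)=1\otimes\xi_j'$. Then $\|\xi_j-\xi_j'\|^2\le2\langle\xi_j,Q_j\xi_j\rangle\le4\zeta$, and so $\|P^\perp VW_j\|\le4\sqrt\zeta$. Also
$$(V-V')^\dagger(V-V')=2-2T\le2V^\dagger P^\perp V.$$
It follows that $\|V'W_j-1\otimes\xi_j'\|=O(\sqrt\zeta)$. Let $E'$ be the channel with Stinespring isometries $V'^\dagger(1\otimes\xi_j')/\|\xi_j'\|$. Then $D'E'=\mathrm{id}$ and $\|E'-E\|_\diamond=O(\sqrt\zeta)$, so $E'D'$ is the required idempotent.

For the lower bound, Proposition 6.2 gives the term $\sqrt\eta$. It also gives the term $d\eta$ when $d<8000$. So let $d\ge8000$, and put $\lambda=\min\{1,d\eta/8\}$ and $\delta=\lambda/2000$. Define
$$u=d^{-1/2}\sum_je_j,\qquad S=(1-\lambda[u])^{1/2},\qquad M_j=\sigma_j=S[e_j]S+\frac\lambda d[u].$$
These operators have trace one and sum to the identity. Moreover,
$$\operatorname{Tr}(M_j\sigma_j)\ge\langle e_j,Se_j\rangle^4\ge1-4\lambda/d.$$
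They thus form a readout with error at most $\min\{\eta/2,\delta\}$, whose channel is unital.

Suppose an idempotent channel on $\operatorname{End}(\mathbb C^d)$ is within $\delta$ of it. Proposition 5.1 produces $d$ states with orthogonal supports in $\mathbb C^d$, so the $M_j'$ are orthogonal rank-one projections. Let $c_1,\dots,c_d$ be the $d$th roots of unity. Then $\sum_jc_jM'_j$ is unitary, whereas
$$\Big\|\sum_jc_jM_ju\Big\|=\|S\operatorname{diag}(c)Su\|\le\sqrt{1-\lambda}\le1-\lambda/2.$$
Since $600\delta<\lambda/2$, this contradicts part (c) of Proposition 5.1. $\square$

## 8 Future work

Several finer questions remain.

- Theorem 6.3 locates the change of exponent at $k\sim d$, but does not describe the transition. At $k=d$ we know only that the error lies between the orders $\eta^{1/2}$ and $\eta^{1/3}$.
- Our cubic example needs $d\ge5$. The exponents for general channels in smaller dimensions are not determined here.
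- For a self-adjoint channel one may require a dagger idempotent, that is, a trace-preserving conditional expectation. Theorem 3.3 excludes a dimension-free bound, and the optimal rate remains to be found.
- Loops make sense for Frobenius algebras in other dagger compact categories. In the representation category of a compact group, the corresponding problem is to round a covariant channel to a covariant idempotent.
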